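\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BJ}{\mathbf J}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}
\newcommand{\FA}{\mathfrak A}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\bn}{\mathbf n}
\newcommand{\by}{\mathbf y}
\newcommand{\oB}{\overline B}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{Jconj}{Conjecture $\CJ(N,d;D)$}
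\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Twists of bounded depth]{On the depth of the twists in the Local Converse Theorem for $p$-adic $\GL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic representation of $\GL_N(F)$ of depth $d$ is determined by its central character and its gamma factors with twists of rank at most $[\frac N2]$ and depth less than $d+1/[\frac N2]$. If the residue field has more than two elements, it is enough to round $d$ up to the first depth that such a twist can have. Luo and Stevens conjectured that, for supercuspidals, no rounding is needed. We show that this is false for every $F$ and every $N\ge3$, and in residual characteristic at least $11$ we determine exactly the depths for which it is true. We also show that the bound $[\frac N2]$ on the rank is sharp for supercuspidals over every $F$.
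\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, with residue field of cardinality $q$ and characteristic $p$, and put $G_N=\GL_N(F)$. An irreducible generic representation $\pi$ of $G_N$ can be recognized from its local gamma factors $\gamma(s,\pi\times\tau,\psi)$, where $\tau$ runs over the generic representations of the groups $G_m$ \cite{JPSS83}. The local converse problem asks which twists $\tau$ are really needed. Throughout, $N\ge2$ and
\[
r=[N/2].
\]
The following statement, long known as Jacquet's conjecture, bounds the rank of the twists.

\begin{thm}[\cite{Cha19}, \cite{JL18}]\label{thm:JL}
Let $\pi_1,\pi_2$ be irreducible generic representations of $G_N$ with the same central character. If $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for all irreducible supercuspidal representations $\tau$ of $G_m$ with $1\le m\le r$, then $\pi_1\simeq\pi_2$.
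\end{thm}

For $N$ prime this was proved by Adrian, Liu, Stevens and Xu \cite{ALSX16}, building on \cite{JNS15}. The general case is due to Chai and to Jacquet and Liu.

A second measure of the size of a twist is its depth $d(\tau)$. For $D\ge0$, we say that $\pi_1,\pi_2$ \emph{satisfy hypothesis $\CH(D)$} if
\begin{itemize}
\item[$\CH(D)$:] they have the same central character, and $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for all irreducible supercuspidal representations $\tau$ of $G_m$ with $1\le m\le r$ and $d(\tau)\le D$.
\end{itemize}
For $d$ the depth of a supercuspidal representation of $G_N$, this gives a family of statements.

\begin{Jconj}
Two irreducible supercuspidal representations of $G_N$ of depth $d$ which satisfy hypothesis $\CH(D)$ are isomorphic.
\end{Jconj}

Luo and Stevens observed that $\CJ(N,d;2d)$ follows from Theorem~\ref{thm:JL} and Deligne's stability theorem, and they conjectured that $\CJ(N,d;d)$ always holds \cite[Conjecture~1.3]{LS25}. Their conjecture is known for depth zero, simple and middle supercuspidals (see \cite{LS25}). Adrian, Horzepa and Luo \cite{AHL26} recently proved it for minimax supercuspidals of $G_{kn}$ of depth $\frac1n$, when $F$ has characteristic zero, $p\nmid kn$ and $q>(k-1)^2$. As far as we know, $2d$ has remained the best general bound.

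The depths of the twists in Theorem~\ref{thm:JL} are rational numbers with denominator at most $r$. Our main result says that one can stop at the first such number which is at least the depth of the representations.

\begin{thm}\label{thm:main}
Let $D\ge0$ be a rational number with denominator $e\le r$. If $q=2$, assume that $e=r$ or $2e\le r$. Then two irreducible generic representations of $G_N$ of depth at most $D$ which satisfy hypothesis $\CH(D)$ are isomorphic.
\end{thm}

Taking $D=\lceil rd\rceil/r$ gives a statement with no condition on $F$.

\begin{cor}
An irreducible generic representation of $G_N$ of depth $d$ is determined, among those of the same depth and central character, by its gamma factors with supercuspidal twists of rank at most $r$ and depth less than $d+\frac1r$.
\end{cor}

The rounding in Theorem~\ref{thm:main} cannot be avoided. Call $d$ \emph{exceptional} if $d=a/N$ in lowest terms and the integer $b$ defined by $ab\equiv1\pmod N$, $0<b<N$, satisfies $b>N/2$. In that case
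\[
d^+=d+\frac1{N(N-b)}
\]
has denominator $N-b$. It is the upper Farey neighbour of $d$, so it is the least number greater than $d$ with denominator at most $r$.

\begin{thm}\label{thm:LS}
Let $d$ be the depth of a supercuspidal representation of $G_N$.
\begin{enumerate}
\item[(i)] Suppose $d$ is exceptional, and that $p\ne2$ or $d\neq 2/N$. Then $\CJ(N,d;D)$ is false for all $D<d^+$.
\item[(ii)] Suppose $d$ is exceptional and $q>2$. Then $\CJ(N,d;d^+)$ is true.
\item[(iii)] Suppose $d$ is not exceptional. Then $\CJ(N,d;d)$ is true if the denominator of $d$ is less than $N$ and $q>2$, or if the denominator is $N$ and $p\ge11$.
\end{enumerate}
\end{thm}

The depth $2-\frac1N$ is exceptional when $N\ge3$, so the Luo--Stevens conjecture fails for every $F$ and every $N\ge3$. When $p\ge11$, it holds exactly for the non-exceptional depths, and the optimal bound at an exceptional depth is $d^+$. We do not obtain the complete classification for $p\le7$. Some restriction on the residue field is necessary, both in Theorem~\ref{thm:main} and in (iii): see Remark~\ref{rmk:small}.

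The bound $r$ on the rank was shown to be sharp for supercuspidals in \cite{ALST18} for $N$ prime and $p\ge r$, and in \cite{A23} for $p>N$ and $F$ of characteristic zero. It is expected to be sharp in all cases \cite[\S1]{JL18}, and we confirm this.

\begin{thm}\label{thm:rank}
For every $F$ and every $N\ge4$, there are non-isomorphic irreducible supercuspidal representations of $G_N$ whose gamma factors agree for all supercuspidal twists of rank less than $r$.
\end{thm}

We now outline the proofs. In Section~\ref{S:companion} we find a finite-dimensional space of functions on the mirabolic subgroup which lies in the Kirillov model of every generic representation of depth at most $D$, and is stable there under a fixed pro-$p$ subgroup of $G_N$. If $\pi_1,\pi_2$ give the same action on this space, then their gamma factors agree for all twists of depth greater than $D$ (Section~\ref{S:large}), and Theorem~\ref{thm:JL} applies. If not, the first discrepancy between the two actions is a non-zero polynomial of degree at most $N-2$ over the residue field. In Section~\ref{S:small} we show that the twists of depth at most $D$ force it to have too many divisors. Section~\ref{S:denom} refines this argument, and Sections~\ref{S:minimax} and~\ref{S:sharp} contain the counterexamples.

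Several ingredients are adapted from earlier work. Our test vectors are Howe vectors of unusually small level (compare \cite{Ba95,Cha19}), and are close to the localized vectors of Hu and Nelson \cite{HN23}. Lemma~\ref{lem:irred} is an analogue of a result of Pa\v{s}k\=unas and Stevens \cite{PS08} for simple types. The comparison of two Whittaker functions with the same restriction to the mirabolic subgroup goes back to Henniart \cite{He93} and Chen \cite{Ch06}. Tame versions of Proposition~\ref{prop:twist} were obtained on the Galois side in \cite{ALST18,A23,AS25}.

\subsection{Notation}

We write $\Fo$, $\Fp$, $k$ for the ring of integers, maximal ideal and residue field of $F$, fix a uniformizer $\varpi$, and let $\nu$ be the valuation on an algebraic closure of $F$ with $\nu(\varpi)=1$. The character $\psi$ of $F$ is trivial on $\Fp$ but not on $\Fo$; hypothesis $\CH(D)$ does not depend on this choice. For a finite extension $E/F$ we put $U_E^j=1+\Fp_E^j$.

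In $G_m$ we have the upper unipotent subgroup $U_m$, the lower triangular subgroup $\oB_m$, and the mirabolic subgroup $P_m$ of matrices with last row $(0,\dots,0,1)$. We also write $\psi$ for the character $u\mapsto\psi(\sum u_{i,i+1})$ of $U_m$. We drop the index when $m=N$, let $Z$ be the centre of $G=G_N$, and embed $G_m$ in the top left corner of $G$.

Column vectors in $F^N$ are identified with polynomials of degree less than $N$, the standard basis being $e_i=X^{i-1}$. The dual row vectors are $e_i^*$. For $f$ monic of degree $m$, the \emph{companion matrix} $C_f$ is the matrix of multiplication by $X$ on $F[X]/(f)$; its last column is $X^m-f$. We put $\bn=C_{X^N}$.

\section{Gamma factors and the Kirillov model}\label{S:gamma}

Put $\CV=\ind_U^P\psi$. If $\pi$ is an irreducible generic representation of $G$, restriction to $P$ is injective on the Whittaker model $\CW(\pi,\psi)$, and the image contains $\CV$ (\cite{GK75}, \cite[Theorem~4.9]{BZ77}). We identify $\pi$ with this image and write $W_v^\pi$ for the Whittaker function of $v\in\pi$. Thus $\CV$ is a subspace of every generic $\pi$, and the action of $P$ on it does not depend on $\pi$.

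Fix $1\le m<N$. For $g\in G_m$, and for $v\in\CV$ and $v\in\pi$ respectively, put
\[
\varphi_v(g)=\int_{M_{(N-m-1)\times m}(F)}v\begin{pmatrix}g&0&0\\x&1&0\\0&0&1\end{pmatrix}dx,
\qquad
\varphi_v^\pi(g)=W^\pi_v\begin{pmatrix}0&1_{N-m}\\g&0\end{pmatrix}.
\]
Let $\tau$ be an irreducible generic representation of $G_m$ and $W'\in\CW(\tau,\psi^{-1})$. Write $\langle\varphi,W'\rangle_s=\int_{U_m\backslash G_m}\varphi(g)W'(g)|\det g|^s\,dg$. The functional equation of \cite[Theorem~2.7]{JPSS83}, with $j=N-m-1$, reads
\begin{equation}\label{eq:FE}
\langle\varphi_v^\pi,W'\rangle_{s-1+\frac{N-m}2}
=\omega_\tau(-1)^{N-1}\gamma(s,\pi\times\tau,\psi)\,\langle\varphi_v,W'\rangle_{s-\frac{N-m}2},
\end{equation}
the left side converging for $\operatorname{Re}s\ll0$.

We use two more standard facts. First, $\gamma(s,\pi\times\tau,\psi)$ is the product of the gamma factors attached to the supercuspidal support of $\tau$ \cite[Theorem~3.1]{JPSS83}. Second, let $\varphi$ be a smooth $(U_m,\psi)$-equivariant function, compactly supported modulo $U_m$ on each set $|\det g|=\text{const}$, as the functions above are. If $\langle\varphi,W'\rangle_s$ vanishes identically for all $\tau$ and $W'$, then $\varphi=0$ (\cite[\S3]{He93}, \cite[\S2]{Ch06}, \cite[\S2]{JL18}).

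In the rest of this section, $\pi_1,\pi_2$ are irreducible generic representations of $G$.

\begin{lem}\label{lem:compare}
Let $v\in\CV$, let $h$ be monic of degree $m$, and put $c=X^m-h\in F^m$. Suppose that $W_v^{\pi_2}(g)=\lambda W_v^{\pi_1}(g)$ whenever $g^{-1}e_1=h$, for a constant $\lambda$. If
\[
\int_{U_m\backslash G_m}v(g)\,\psi(e_m^*gc)\,W'(g)\,|\det g|^s\,dg\not\equiv0
\]
for some $W'\in\CW(\tau,\psi^{-1})$, then $\gamma(s,\pi_2\times\tau,\psi)=\lambda\gamma(s,\pi_1\times\tau,\psi)$.
\end{lem}

\begin{proof}
Put $u=1+ce_{m+1}^*\in U$, so that $u^{-1}e_{m+1}=h$ and $(uv)(g)=\psi(e_m^*gc)v(g)$ for $g\in G_m$. Apply the functional equation with $j=0$ to $uv$. Up to a shift in $s$, one side is the displayed integral multiplied by $\omega_\tau(-1)^{N-1}\gamma(s,\pi_i\times\tau,\psi)$. The other is an integral of the values of $W^{\pi_i}_{uv}$ at the matrices
\[
w_N\;{}^t\!\begin{pmatrix}g&0&0\\x&1&0\\0&0&1\end{pmatrix}^{-1}\begin{pmatrix}1_m&0\\0&w_{N-m}\end{pmatrix},
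\]
where $w_n$ is the antidiagonal permutation matrix. Each such matrix $g'$ sends $e_{m+1}$ to $e_1$, so $(g'u)^{-1}e_1=h$.
\end{proof}

For a row vector $\eta\in F^m$, let $\bar n(\eta)\in G$ be the identity matrix with $\eta$ placed in the first $m$ entries of the last row. Matrix multiplication gives
\begin{equation}\label{eq:mult}
\varphi^\pi_{\pi(\bar n(\eta))v}(g)=\psi(\eta g^{-1}e_1)\,\varphi^\pi_v(g),
\qquad
\varphi^\pi_{xv}(g)=\varphi_v^\pi(gx)\quad(x\in G_m).
\end{equation}
Call a character $\theta$ of a compact open subgroup of $G_m$ \emph{controlled} if $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every irreducible generic $\tau$ containing $\theta^{-1}$.

\begin{lem}\label{lem:test}
Let $v,v'\in\CV$ satisfy $\pi_1(\bar n(\eta))v=v'$ and $\pi_2(\bar n(\eta))v=\lambda v'$. Suppose that $\varphi_v\ne0$, and that $v$ and $\varphi_{v'}^{\pi_1}$ each transform by a controlled character. Then $\lambda=1$.
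\end{lem}

\begin{proof}
Suppose $w\in\CV$ and $\varphi=\varphi_w^{\pi_1}-\varphi_w^{\pi_2}$ transforms on the right by a controlled character $\theta$. Then $\langle\varphi,W'\rangle_s=0$ for all $\tau$: by \eqref{eq:FE} if $\tau$ contains $\theta^{-1}$, and by orthogonality otherwise. So $\varphi=0$.

Taking $w=v$ gives $\varphi_v^{\pi_1}=\varphi_v^{\pi_2}$, and this function is non-zero by \eqref{eq:FE}. By \eqref{eq:mult}, $\varphi_{v'}^{\pi_1}=\lambda\varphi_{v'}^{\pi_2}\neq0$. We may therefore also take $w=v'$, and $\lambda=1$ follows.
\end{proof}

\section{Strata and polynomials}\label{S:strata}

For $\by\in\mathbb R^N$ and $t\in\mathbb R$, let $\FA_{\by,t}$ be the lattice of matrices with $\nu(x_{ij})\ge t+y_i-y_j$. Define $\FA_{\by,t+}$ by strict inequalities. For $t>0$ the groups $G_{\by,t}=1+\FA_{\by,t}$, and similarly $G_{\by,t+}$ for $t\geq0$, are Moy--Prasad subgroups, and every Moy--Prasad subgroup of positive index $t$ or $t+$ is $U$-conjugate to one of them. An irreducible representation has depth at most $\ell$ if and only if it has a non-zero vector fixed by some $G_{\by,\ell+}$ \cite{MP94}. The depth of a supercuspidal representation of $G_m$ lies in $\frac1m\BZ$.

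For a matrix $\beta$, put $\psi_\beta(x)=\psi(\tr\beta(x-1))$. The annihilator of $\FA_{\by,t+}$ under $\psi\circ\tr$ is $\FA_{\by,-t}$. So, for $t>0$, the map $\beta\mapsto\psi_\beta$ identifies $\FA_{\by,-t}/\FA_{\by,(-t)+}$ with the dual of $G_{\by,t}/G_{\by,t+}$.

Now fix a rational number $\ell>0$, the \emph{level}, and take $y_i=i\ell$. We write
\[
\FA_t=\{x\mid\nu(x_{ij})\ge t+(i-j)\ell\},\qquad K_t=1+\FA_t,\qquad K_0=\FA_0^\times,\qquad K_t^m=K_t\cap G_m,
\]
and $K_t(\ell)$ when the level must be specified. For $t>0$ and for $t=0+$, there is an Iwahori decomposition $K_t=(U\cap K_t)(\oB\cap K_t)$, and likewise for any other ordering of the basis.

On $F[X]$ we have the valuation $\nu_\ell(\sum c_jX^j)=\min_j(\nu(c_j)-j\ell)$, and $\FA_t$ consists of the endomorphisms of $F^N$ which raise $\nu_\ell$ by at least $t$. The \emph{reduction} $\bar h\in k[X]$ of $h=\sum c_jX^j\ne0$ is the sum of the terms $(c_j\varpi^{-\nu(c_j)}\bmod\Fp)X^j$ over those $j$ at which the minimum is attained. Reduction is multiplicative. A monic $h$ of degree $m$ is \emph{$\ell$-bounded} if $\nu_\ell(h)=-m\ell$; equivalently, $C_h\in\FA_{-\ell}$. If $\ell$ has denominator $e$, the reductions of such polynomials are exactly the monic polynomials of degree $m$ of the form $X^iH(X^e)$.

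\begin{lem}\label{lem:support-cusp}
Let $\tau$ be an irreducible representation of $G_m$ containing the character $\psi_\alpha$ of $K_\ell^m$, where $\alpha\in\FA_{-\ell}$ has characteristic polynomial $h$. Let $\tau_i$, on $G_{m_i}$, be the members of its supercuspidal support. Then $d(\tau_i)\le\ell$ and $\bar h=\prod\bar h_i$, where $\bar h_i$ is monic of degree $m_i$ and
\begin{itemize}
\item $\bar h_i=X^{m_i}$ if $d(\tau_i)<\ell$;
\item $\bar h_i$ is a power of $H(X^e)$, with $H\ne X$ monic irreducible, if $d(\tau_i)=\ell$.
\end{itemize}
\end{lem}

\begin{proof}
The coefficients of $h$ are sums of principal minors. Hence $h$ is $\ell$-bounded, and $\bar h$ depends only on the coset $\alpha+\FA_{(-\ell)+}$. The same holds for any $\by$.

Embed $\tau$ in a representation induced from $\bigotimes\tau_i$ on a parabolic subgroup $Q$. After conjugating $Q$, we may assume that a $\psi_\alpha$-eigenfunction is non-zero at $1$. Then $\psi_\alpha$ is trivial on the intersection of $K_\ell^m$ with the unipotent radical of $Q$, so we can move $\alpha$ within its coset into the Lie algebra of $Q$. Choose a basis adapted both to the flag of $Q$ and to $\nu_\ell$. We see that $\tau_i$ contains the character $\psi_{\alpha_i}$ of some group $G_{\by,\ell}$, where $\alpha_i$ is the $i$th diagonal block of $\alpha$. In particular $d(\tau_i)\le\ell$.

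If $\tau_i$ also contains the character $\psi_{\alpha'}$ of $G_{\by',\ell}$, then the two characters intertwine. So the cosets of $\alpha_i$ and $\alpha'$ meet after conjugation, and the reduced characteristic polynomials agree. If $d(\tau_i)<\ell$, take $\alpha'=0$. If $d(\tau_i)=\ell$, take $\alpha'$ from a simple stratum in $\tau_i$ \cite{BK93}. Then $F[\alpha']$ is a field and $\nu(\alpha')=-\ell$, so the residues of the conjugates of $\varpi^{e\ell}\alpha'^{\,e}$ are the roots of one irreducible polynomial $H\neq X$.
\end{proof}

Passing to the contragredient, the same conclusion holds if $\tau$ contains $\psi_\alpha^{-1}$.

\section{Companion vectors}\label{S:companion}

We keep the level $\ell>0$. Let $\CS$ be the set of matrices $\bn+x$ with $x$ upper triangular. For $\beta\in\CS$ we have $\psi_\beta=\psi$ on $U$. Moreover the matrix with columns $e_1,\beta e_1,\dots,\beta^{N-1}e_1$ lies in $U$ and conjugates $\beta$ to a companion matrix, and the matrix $R(\beta)$ with rows $e_N^*\beta^{N-1},\dots,e_N^*\beta,e_N^*$ lies in $U$. Both lie in $K_0$ if $\beta\in\FA_{-\ell}$.

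\begin{lem}\label{lem:support}
Let $\beta\in\FA_{-\ell}$, and let $W\in\Ind_U^G\psi$ transform on the right under $K_\ell$ by $\psi_\beta$. Suppose $W(g)\ne0$.
\begin{enumerate}
\item[(i)] There is $\beta'\in\beta+\FA_{(-\ell)+}$ with $g\beta'g^{-1}\in\CS$.
\item[(ii)] If $\beta\in\CS$ and $g\in P$, then $g\in U(P\cap K_{0+})$.
\item[(iii)] If $\beta$ is a companion matrix and $g^{-1}e_1=zw$, with $z\in F^\times$ and $\nu_\ell(w-1)>0$, then $g\in UZK_{0+}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathfrak u$ and $\mathfrak b$ be the spaces of strictly upper and of upper triangular matrices. For $x\in\FA_\ell\cap g^{-1}\mathfrak ug$, computing $W(g(1+x))$ in two ways gives $\psi(\tr\beta x)=\psi(\tr g^{-1}\bn gx)$. By duality, $\beta-g^{-1}\bn g\in\FA_{(-\ell)+}+g^{-1}\mathfrak bg$.

(ii) As $e_N^*g=e_N^*$, we have $R(g\beta'g^{-1})g=R(\beta')\in R(\beta)+\FA_{0+}=R(\beta)K_{0+}$.

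(iii) Let $u\in U$ have columns $(g\beta'g^{-1})^je_1$, for $0\le j<N$. Then $z^{-1}g^{-1}u$ has columns $\beta'^jw$. Since $\beta^je_1=X^j$, we have $\nu_\ell(\beta'^jw-X^j)>-j\ell$, so this matrix lies in $K_{0+}$.
\end{proof}

For $\beta\in\CS\cap\FA_{-\ell}$, let $\CV_\beta\subset\CV$ be the space of functions supported on $U(P\cap K_{0+})$ which transform on the right under $P\cap K_\ell$ by $\psi_\beta$. It contains the function $v_\beta$ supported on $U(P\cap K_\ell)$ and given there by $v_\beta(ux)=\psi(u)\psi_\beta(x)$. These objects depend only on the first $N-1$ columns of $\beta$. They are thus the same for all companion matrices, in which case we denote them by $\CV_\ell$ and $v_\ell$. For $u\in U\cap K_0$ we have $u^{-1}\CV_\beta=\CV_{u^{-1}\beta u}$.

The Iwahori decomposition gives the following formula. If $\beta_{ij}=0$ whenever $i\le m<j<N$, then
\begin{equation}\label{eq:phi}
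\varphi_{v_\beta}=c\cdot v_\beta|_{G_m}\quad\text{with $c>0$, and this function has support $U_mK_\ell^m$.}
\end{equation}
Indeed, in the integral defining $\varphi_{v_\beta}$ the variable $x$ is confined to $\FA_\ell$, and it pairs with the vanishing entries of $\beta$.

\begin{lem}\label{lem:irred}
A vector of $\CV_\ell$ which transforms under $U\cap K_{0+}$ by $\psi$ is a multiple of $v_\ell$. The representation of $P\cap K_{0+}$ on $\CV_\ell$ is irreducible.
\end{lem}

\begin{proof}
The representation is induced from the character $\psi_\bn$ of $(U\cap K_{0+})(P\cap K_\ell)$, so the second assertion follows from the first.

Let $v$ be such a vector, and suppose $v(g)\ne0$ for some $g=1+y\in\oB\cap P\cap K_{0+}$ outside $K_\ell$. Then $y\in\FA_t\setminus\FA_{t+}$ with $0<t<\ell$. For $u=1+x\in U\cap K_{\ell-t}$, we have $gu=ugg'$, where $g'\in P\cap K_\ell$ is congruent to $1+[y,x]$ modulo $\FA_{\ell+}$. Evaluating $v$ at $gu$ gives $\psi(\tr[\bn,y]x)=1$. Hence the part of $[\bn,y]$ below the diagonal lies in $\FA_{(t-\ell)+}$; that is,
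\[
\nu(y_{i-1,j}-y_{i,j+1})>t+(i-1-j)\ell\qquad(i>j).
\]
The last row of $y$ is zero. Moving up each diagonal we get $y\in\FA_{t+}$, a contradiction.
\end{proof}

\begin{prop}\label{prop:exist}
Let $\pi$ be an irreducible generic representation of $G$ of depth at most $\ell$. There is an $\ell$-bounded monic polynomial $f$ of degree $N$ such that $\CV_\ell$ is the $\psi_{C_f}$-eigenspace of $K_\ell$ in $\pi$. In particular, $\CV_\ell$ is stable under $K_{0+}$ and fixed by $K_{\ell+}$.
\end{prop}

\begin{proof}
The space of $\pi$ is spanned by vectors fixed by conjugates of some $G_{\by,\ell+}$. So, for some $\by$, there is a $G_{\by,\ell+}$-fixed vector $v$ with $v(1)\ne0$. Then $\psi$ is trivial on $U\cap G_{\by,\ell+}$, which means that $y_{i+1}-y_i\le\ell$ for all $i$. Hence $\oB\cap K_{\ell+}\subset G_{\by,\ell+}$, and the average of $v$ over $K_{\ell+}$ equals its average over $U\cap K_{\ell+}$. As $\psi$ is trivial on the latter group, this average is non-zero at $1$.

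Decomposing it under $K_\ell$, we obtain a $\psi_\beta$-eigenvector which is non-zero at $1$. By Lemma~\ref{lem:support}(i) we may take $\beta\in\CS$, and after translating by $U\cap K_0$ we get a non-zero eigenspace with $\beta=C_f$. This eigenspace is stable under $K_{0+}$. It lies in $\CV_\ell$ by Lemma~\ref{lem:support}(ii), so equals $\CV_\ell$ by Lemma~\ref{lem:irred}.
\end{proof}

The proposition also applies to $G_m$ and $\psi^{-1}$. Thus a generic $\tau$ of depth at most $\ell$ has a function $W'\in\CW(\tau,\psi^{-1})$ which restricts to $\overline{v_\ell}$ on $P_m$ and transforms under $K_\ell^m$ by $\psi_{C_h}^{-1}$, for some $\ell$-bounded $h$. We call it the \emph{Howe function of level $\ell$}.

\begin{defn}
Let $\pi_1,\pi_2$ be irreducible generic representations of $G$ of depth at most $\ell$, with the same central character. They are \emph{$\ell$-congruent} if they define the same action of $K_{0+}$ on $\CV_\ell$.
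\end{defn}

\begin{lem}\label{lem:delta}
Let $\pi_1,\pi_2$ be as in the definition, and not $\ell$-congruent. There are $t\in(0,\ell]$ and a polynomial $\delta$ of degree at most $N-2$, with $\nu_\ell(\delta)=-t-(N-1)\ell$, such that
\[
\pi_2(x)=\psi\bigl(e_N^*(x-1)\delta\bigr)\,\pi_1(x)\quad\text{on $\CV_\ell$, for all $x\in K_t$.}
\]
\end{lem}

\begin{proof}
Choose $t$ such that the two actions agree on $K_{t+}$ but not on $K_t$. For $x\in K_t$, commutators of $x$ with $P\cap K_{0+}$ lie in $K_{t+}$, so $\pi_1(x)^{-1}\pi_2(x)$ commutes with $P\cap K_{0+}$. It is a scalar by Lemma~\ref{lem:irred}. These scalars form a non-trivial character $\psi_\Delta$ of $K_t/K_{t+}$.

This character is trivial on $P\cap K_t$, so we may take the first $N-1$ columns of $\Delta$ to be zero. It is trivial on $Z\cap K_t$, so we may take $\Delta_{NN}=0$. Let $\delta$ be the last column.
\end{proof}

\section{Twists of large depth}\label{S:large}

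\begin{prop}\label{prop:large}
Suppose $\pi_1,\pi_2$ are $D$-congruent, where $D>0$. Then $\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)$ for every irreducible supercuspidal representation $\tau$ of $G_m$ with $m<N$ and $d(\tau)>D$.
\end{prop}

\begin{proof}
The functions $W^{\pi_i}_{v_D}$ agree on $UZK_{0+}(D)$. By Lemma~\ref{lem:support}(iii), it follows that
\begin{equation}\label{eq:agree}
W^{\pi_1}_{v_D}(g)=W^{\pi_2}_{v_D}(g)\quad\text{whenever $w=g^{-1}e_1$ satisfies $\nu_D(w-w(0))>\nu(w(0))$.}
\end{equation}

Put $\ell=d(\tau)$. From now on the groups $K_t$ are taken at level $\ell$. Consider
\[
v=\int_{U\cap K_{0+}}\psi(u)^{-1}\,uv_D\,du.
\]
The vector $v_D$ is fixed by $K_{D+}(D)$, which contains $\oB\cap K_\ell$. So, in $\pi_1$, the vector $v$ transforms by $\psi_\bn$ under the group $(U\cap K_{0+})K_\ell$. Also $v(1)\ne0$. By Lemmas~\ref{lem:support}(ii) and~\ref{lem:irred}, $v$ is a non-zero multiple of $v_\ell$.

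Let $W'$ be the Howe function of level $\ell$ of $\tau$, with polynomial $h$. By Lemma~\ref{lem:support-cusp}, $\nu(h(0))=-m\ell$. Put $c=X^m-h$. The function $v_\ell(g)\psi(e_m^*gc)$ on $G_m$ is supported on $U_mK_\ell^m$, and on $K_\ell^m$ it equals $\psi(e_m^*c)\psi_{C_h}$. So the integral in Lemma~\ref{lem:compare} is a non-zero constant.

Finally, let $g^{-1}e_1=h$ and $u\in U\cap K_{0+}$. Then $w=(gu)^{-1}e_1=u^{-1}h$ satisfies $\nu_\ell(w-h)>-m\ell$. Its coefficients therefore satisfy $\nu(w_0)=-m\ell$ and $\nu(w_j)\ge\nu(w_0)+j\ell$. As $\ell>D$, we may apply \eqref{eq:agree} to $gu$. Integrating over $u$ gives $W_v^{\pi_1}(g)=W_v^{\pi_2}(g)$, and Lemma~\ref{lem:compare} concludes the proof.
\end{proof}

\section{Twists of small depth}\label{S:small}

\begin{prop}\label{prop:divide}
In the situation of Lemma~\ref{lem:delta}, suppose that $\pi_1,\pi_2$ satisfy $\CH(\ell)$. Then $\bar h$ divides $\bar\delta$ for every $\ell$-bounded monic polynomial $h$ of degree $m$, $1\le m\le r$.
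\end{prop}

\begin{proof}
Let $u\in U\cap K_0$ be the matrix with columns
\[
1,\ X,\ \dots,\ X^{m-1},\ h,\ Xh,\ \dots,\ X^{N-1-m}h,
\]
and put $\beta=u^{-1}\bn u$. Then $\beta_{ij}=0$ for $i\le m<j<N$, so $\varphi_{v_\beta}\ne0$ by \eqref{eq:phi}. The space $\CV_\beta=u^{-1}\CV_\ell$ is stable under $K_{0+}$ and fixed by $K_{\ell+}$, in both representations.

The first $m$ coordinates of $u^{-1}\delta$ are those of the remainder $\rho$ of $\delta$ on division by $h$. Since $e_N^*u=e_N^*$, Lemma~\ref{lem:delta} shows that, for $\bar n(\eta)\in K_t$,
\[
\pi_2(\bar n(\eta))=\psi(\eta\rho)\,\pi_1(\bar n(\eta))\quad\text{on }\CV_\beta.
\]
The trivial character of $K_{\ell+}^m$ is controlled, by $\CH(\ell)$, Lemma~\ref{lem:support-cusp} and multiplicativity. So Lemma~\ref{lem:test}, with $v=v_\beta$, gives $\psi(\eta\rho)=1$ for all $\eta$ with $\nu(\eta_j)\ge t+(N-j)\ell$. This says that $\nu_\ell(\rho)>-t-(N-1)\ell=\nu_\ell(\delta)$. Hence $\delta$ has the same reduction as $\delta-\rho$, which is a multiple of $h$.
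\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $D>0$. By Proposition~\ref{prop:large} and Theorem~\ref{thm:JL}, it is enough to show that $\pi_1,\pi_2$ are $D$-congruent. If they are not, we have a non-zero polynomial $\bar\delta$ of degree at most $N-2\le2r-1$. By Proposition~\ref{prop:divide}, it is divisible by every monic polynomial $X^iH(X^e)$ of degree at most $r$. Put $n_0=[r/e]$, so that $en_0>r/2$ and $en_0>r-e$. We use the following divisors:
\[
\begin{array}{ll}
X^r,\quad(X^e-1)^{n_0},\quad(X^e-c)^{n_0}&\text{if $q>2$, where $c\in k\setminus\{0,1\}$;}\\[2pt]
X^r,\quad(X^e+1)^{n_0},\quad X^{2e}+X^e+1&\text{if $q=2$ and $2e\le r$;}\\[2pt]
X^r,\quad X^r+1&\text{if $q=2$ and $e=r$.}
\end{array}
\]
In each case they are pairwise coprime of total degree at least $2r$, a contradiction.

If $D=0$, take $\ell=\frac1{2N}$. A polynomial $\delta$ as in Lemma~\ref{lem:delta} would have a coefficient of valuation $-t-(N-1-j)\ell$, which lies strictly between $-1$ and $0$. So $\pi_1,\pi_2$ are $\ell$-congruent. A supercuspidal twist of rank at most $r$ has depth $0$ or depth greater than $\ell$, and we conclude as before.
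\end{proof}

This also proves Theorem~\ref{thm:LS}(ii). It proves the first case of (iii) as well, since a proper divisor of $N$ is at most $r$.

\section{Depths with denominator $N$}\label{S:denom}

We now complete the proof of Theorem~\ref{thm:LS}(iii). The new point is that Lemma~\ref{lem:test} can be used with $m>r$, provided that the twists which occur are induced from groups of rank at most $r$.

\begin{prop}\label{prop:denom}
Let $d=a/N$ and $ab\equiv1\pmod N$, with $1\le b\le r$. If $p\ge11$, then $\CJ(N,d;d)$ is true.
\end{prop}

\begin{proof}
Let $\pi_1,\pi_2$ be supercuspidal of depth $d$ and satisfy $\CH(d)$. As before, it is enough to show that they are $d$-congruent. Suppose not, and let $t$ and $\delta=\sum\delta_jX^j$ be given by Lemma~\ref{lem:delta} at level $d$. Since $d$ has denominator $N$, the reduction $\bar\delta$ is a multiple of a single monomial $X^{m-1}$. It is divisible by $X^r$, so
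\[
r<m<N,\qquad \nu(\delta_{m-1})=-t-(N-m)d.
\]
If $a=1$, this valuation lies strictly between $-1$ and $0$, which is absurd. So $a>1$, and
\[
\ell=\frac{ab-1}{bN}=d-\frac1{bN}
\]
is a positive number with denominator $b$. We work on $G_m$, with the subgroup $K=K_\ell^m(\ell)$. Since $\ell\ge\frac1b>m(d-\ell)$, we have $K\subset P\cap K_{0+}(d)$. Reductions of polynomials are now taken at level $\ell$.

Call a polynomial over $k$ \emph{good} if it is a product of pairwise coprime monic polynomials of the form $X^iH(X^b)$, each of degree at most $r$. By Lemma~\ref{lem:support-cusp} and multiplicativity, the character $\psi_{C_h}$ of $K$ is controlled if $h$ is $\ell$-bounded of degree $m$ and $\bar h$ is good.

\smallskip
\emph{Step 1: a test vector.} For $h$ monic and $\ell$-bounded of degree $m$, put
\[
v=\int_K\psi_{C_h}(x)^{-1}\,xv_d\,dx\in\CV_d.
\]
Then $\varphi_v(1)=\int_K\psi_{C_h}(x)^{-1}\varphi_{v_d}(x)\,dx$. Write $x=uy$ with $u\in U_m\cap K$ and $y\in\oB_m\cap K$. By \eqref{eq:phi}, the integrand vanishes unless $y\in K_d(d)$. In that case $y\in K_{\ell+}(\ell)$ and the integrand is positive. So $\varphi_v\ne0$.

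Let $f$ be the polynomial attached to $\pi_1$ at level $d$ by Proposition~\ref{prop:exist}. By Lemma~\ref{lem:support-cusp}, $\nu(f(0))=-a$ and $\nu_d(f-X^N-f(0))>-a$. An element $\bar n(\eta)\in K_d(d)$ acts on $v$ by $\psi_{C_f}$. Comparing with \eqref{eq:mult}, we find that on the support of $\varphi_v^{\pi_1}$
\begin{equation}\label{eq:column}
g^{-1}e_1=-f(0)e_1+w,\qquad\text{with }\nu_\ell(w)\ge\nu_d(w)>-a.
\end{equation}

\emph{Step 2: moving the polynomial.} Let $c\in F$ with $\nu(c)\ge-\nu(\delta_{m-1})$, and put $\eta=ce_m^*$. Then $\bar n(\eta)\in K_t(d)$. Put $v'=\pi_1(\bar n(\eta))v$, so that $\pi_2(\bar n(\eta))v=\psi(c\delta_{m-1})v'$. The number
\[
\kappa=-\nu(\delta_{m-1})-a+m\ell=t-\frac m{bN}
\]
lies in $\frac1b\BZ$ and exceeds $-\frac1b$, so $\kappa\ge0$. By \eqref{eq:column}, at level $\ell$ we therefore have
\[
cf(0)e_1e_m^*\in\FA_{\kappa-\ell}\subset\FA_{-\ell},\qquad cwe_m^*\in\FA_{(-\ell)+}.
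\]
It follows that, for $x\in K$ and $g$ in the support of $\varphi_v^{\pi_1}$,
\[
\psi(\eta(gx)^{-1}e_1)=\psi(\eta g^{-1}e_1)\,\psi_{cf(0)e_1e_m^*}(x).
\]
By \eqref{eq:mult}, $\varphi_{v'}^{\pi_1}$ transforms under $K$ by $\psi_{C_{h'}}$, where $h'=h-cf(0)$. Lemma~\ref{lem:test} now gives:
\begin{equation}\label{eq:good}
\text{if $\bar h$ and $\bar h'$ are both good, then }\psi(c\delta_{m-1})=1.
\end{equation}

\emph{Step 3: choosing $h$.} Put $n_0=[r/b]$. Suppose first that $\kappa>0$, so that $\bar h'=\bar h$. Take
\[
\bar h=X^i(X^b-1)^{n_0}(X^b+1)^{n_1},\qquad n_1=\min(n_0,[m/b]-n_0),
\]
with $i$ chosen so that the degree is $m$. Since $m\le2r$ and $2bn_0>r$, we have $i\le r$. Thus $\bar h$ is good, and \eqref{eq:good} holds for all $c$, which is absurd.

Suppose now that $\kappa=0$. Then $m=nb$, with $n_0<n\le2n_0+1$. We have $\bar h=H(X^b)$ and $\bar h'=H(X^b)+z$, where $H$ is an arbitrary monic polynomial of degree $n$. As $c$ varies, $z$ runs through $k$, and $\psi(c\delta_{m-1})=\chi(z)$ for a non-trivial character $\chi$ of $k$. By \eqref{eq:good}, each class $H+k$ contains at most $|\ker\chi|=q/p$ polynomials for which $H(X^b)$ is good. So the proportion of such $H$ is at most $1/p\le1/11$.

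But $H(X^b)$ is good if no prime power of degree greater than $n_0$ divides $H$. If $n_0=1$, the proportion of these $H$ is
\[
\binom qnq^{-n}\ge\frac{(q-1)(q-2)}{6q^2}>\frac1{11}.
\]
If $n_0\ge2$, note that there are at most $q^j/j+2q^{[j/2]}$ monic prime powers of degree $j$. The proportion is then at least
\[
1-\sum_{j=n_0+1}^{2n_0+1}\frac1j-2\sum_{j\ge3}q^{[j/2]-j}\ge1-\frac{47}{60}-\frac4{q(q-1)}>\frac1{11}.
\]
In both cases we have a contradiction.
\end{proof}

\section{Minimax supercuspidals}\label{S:minimax}

Let $\beta$ be a companion matrix such that $E=F[\beta]$ is a field of degree $N$ and $\beta$ is minimal over $F$ \cite[(1.4.14)]{BK93}, with $\nu(\beta)=-d<0$. We work at level $d$. Minimality gives $\nu_d(h)=\nu(h(\beta))$ for $\deg h<N$, so $\FA_0$ is the hereditary order normalized by $E^\times$. We are in the minimax situation of \cite{ALSX16}, from which we recall the following. Put
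\[
H^1=U_E^1K_{(d/2)+},\qquad \BJ=E^\times K_{d/2}.
\]
Let $\theta$ be any character of $H^1$ extending $\psi_\beta|_{K_{(d/2)+}}$, and $\Lambda$ an irreducible representation of $\BJ$ containing $\theta$. Then $H^1$ acts on $\Lambda$ by $\theta$, and $\pi=\ind_\BJ^G\Lambda$ is irreducible and supercuspidal of depth $d$. By \cite[Theorems~2.6 and~5.8]{PS08}, there is a non-zero linear form $\mu$ on $\Lambda$ which transforms under $U\cap\BJ$ by $\psi$. Each $w\in\Lambda$ then gives a Whittaker function for $\pi$, supported on $U\BJ$:
\begin{equation}\label{eq:PS}
W(uj)=\psi(u)\,\mu(\Lambda(j)w)\qquad(u\in U,\ j\in\BJ).
\end{equation}

An element $x\in E$ shifts the valuation of every column vector, and the dual valuation of every row vector, by exactly $\nu(x)$. Hence
\begin{equation}\label{eq:stab}
\text{an element of $\BJ$ which fixes a non-zero row or column vector lies in $K_{d/2}$.}
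\end{equation}
In particular $P\cap\BJ\subset K_{d/2}$.

Let $\xi$ be a character of $E^\times$ trivial on $E^\times\cap K_{d/2}$. Extend it to $\BJ$, trivially on $K_{d/2}$, and put $\pi_\xi=\ind_\BJ^G(\Lambda\otimes\xi)$.

\begin{prop}\label{prop:twist}
If $\xi$ is non-trivial on $U_E^1$, then $\pi_\xi\not\simeq\pi$. For each irreducible generic representation $\tau$ of $G_m$, $m<N$, there is a monic polynomial $h$ of degree $m$ such that
\[
\gamma(s,\pi_\xi\times\tau,\psi)=\xi(h(\beta))^{-1}\gamma(s,\pi\times\tau,\psi).
\]
If $d(\tau)\le d$, then $h$ can be taken to be $d$-bounded.
\end{prop}

\begin{proof}
Define $W$ by \eqref{eq:PS}, with $\mu(w)=1$. Then $W_\xi(uj)=\xi(j)W(uj)$ is a Whittaker function for $\pi_\xi$. By \eqref{eq:stab}, $W$ and $W_\xi$ have the same restriction $v\in\CV$ to $P$. If $\pi_\xi\simeq\pi$ they are therefore equal, and $\xi$ is trivial on $U_E^1$ because $W=\theta$ there.

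If $g=uj$ and $g^{-1}e_1=h=h(\beta)e_1$, then $jh(\beta)$ fixes $e_1$. So $W_\xi(g)=\xi(h(\beta))^{-1}W(g)$, by \eqref{eq:stab}. It remains to find $h$ for which the integral in Lemma~\ref{lem:compare} is non-zero.

Let $W'$ be the Howe function of $\tau$ of level $\ell=\max(d,d(\tau))$. The function $vW'$ on $U_m\backslash G_m$ is supported on the image of $K_{0+}^m$. Integrating it along the fibres of $g\mapsto e_m^*g$ gives a locally constant function $\Phi$ on $F^m$, supported on $e_m^*K^m_{0+}$. The integral in question is the Fourier transform $\int\Phi(x)\psi(xc)\,dx$.

On $P_m$, the function $W'$ is supported on $U_m(\oB_m\cap P_m\cap K_\ell(\ell))$, and $vW'=1$ on this set. So $\Phi(e_m^*)\ne0$, and the Fourier transform is non-zero at some $c$.

If $\ell=d$, then $vW'$ is right invariant under $K_{d+}^m$. Hence $\Phi$ is invariant under translation by the last rows of the matrices in $\FA_{d+}\cap M_m(F)$. This forces $ce_m^*\in\FA_{-d}$, so $h=X^m-c$ is $d$-bounded.
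\end{proof}

\section{Sharpness}\label{S:sharp}

For $a>0$ prime to $N$, let $\beta$ be the companion matrix of $X^N-\varpi^{-a}$. Then $\beta$ is minimal, $d=a/N$, and $E/F$ is totally ramified. We have $E^\times=F^\times\beta^\BZ U_E^1$ and $F^\times\beta^\BZ\cap U_E^1=U_F^1\subset U_E^N$. So there is a character $\xi$ of $E^\times$ which is
\begin{equation}\label{eq:xi}
\text{trivial on $F^\times\beta^\BZ U_E^2$ and non-trivial on $U_E^1$.}
\end{equation}
If $a\ge3$, Proposition~\ref{prop:twist} applies to $\xi$. Then $\pi,\pi_\xi$ are non-isomorphic and have the same central character.

\begin{proof}[Proof of Theorem~\ref{thm:LS}(i)]
A supercuspidal twist of rank at most $r$ and depth less than $d^+$ has depth at most $d$. So it is enough to disprove $\CJ(N,d;d)$. Note that $a\ge2$ and $N\ge3$.

\smallskip
\emph{The case $a\ge3$.} Take $\xi$ as in \eqref{eq:xi}. If $h$ is $d$-bounded of degree $m\le r$, then
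\[
h(\beta)=\beta^m\Bigl(1+\sum_{i=1}^mc_i\beta^{-i}\Bigr),\qquad c_i\in F.
\]
When $c_i\neq0$, the integer $N\nu(c_i\beta^{-i})$ is non-negative and congruent to $ia$ modulo $N$. It is neither $0$ nor $1$, since $0<i<b$. So $h(\beta)\in\beta^mU_E^2$, and $\pi,\pi_\xi$ satisfy $\CH(d)$ by Proposition~\ref{prop:twist}.

\smallskip
\emph{The case $a=2$ and $p$ odd.} Here $N=2r+1$ and $\BJ=F^\times\beta^\BZ K_{0+}$. The ring $\FA_0/\FA_{d+}$ is graded in degrees $0,1,2$, the entry $(i,j)$ having degree $2(j-i)$ modulo $N$. Let $\sigma$ be the ring automorphism which changes the sign of the entries of degree one, namely those with $j-i\in\{r+1,-r\}$. It commutes with conjugation by $\beta$. So it induces an automorphism of $\BJ/K_{d+}$, trivial on $F^\times\beta^\BZ$.

This automorphism is trivial on the images of $K_d$ and of $K^r_{0+}$. It preserves the images of $U_E^1$, $P\cap\BJ$ and $U\cap\BJ$, and the character $\psi$ of the last of these. It acts by $-1$ on $H^1/K_d\simeq k$. As $p$ is odd, we can choose $\theta$ with $\theta\circ\sigma\ne\theta$. Put $\pi'=\ind_\BJ^G(\Lambda\circ\sigma)$; it has the same depth and central character as $\pi$.

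By Lemmas~\ref{lem:support}(ii) and~\ref{lem:irred}, the restrictions to $P$ of the functions \eqref{eq:PS} fill out $\CV_d$. Choose $W$ with restriction $v=v_d$. Then $uj\mapsto W(u\sigma(j))$ is a Whittaker function for $\pi'$, also with restriction $v$. Thus
\[
W_v^{\pi'}(uj)=W_v^\pi(u\sigma(j)).
\]
These two functions differ on $U_E^1$, so $\pi'\not\simeq\pi$.

We claim that $\varphi_v^\pi=\varphi_v^{\pi'}$ for $m\le r$. A matrix $\left(\begin{smallmatrix}0&1\\g&0\end{smallmatrix}\right)$ has the form $\beta^{-m}g'$ with $g'\in G_m$. If it lies outside $U\BJ$, both functions vanish at $g$. Otherwise write it as $uj$. Then $\beta^mj$ fixes $e_{m+1}$, so lies in $K_{0+}$ by \eqref{eq:stab}. Thus $g'\in\beta^mU\beta^{-m}K_{0+}$. Now $\beta^mU\beta^{-m}$ is the upper unipotent group for the ordering $e_{m+1},\dots,e_N,e_1,\dots,e_m$. The Iwahori decomposition for this ordering, applied to the block diagonal matrix $g'$, gives $g'\in U_mK^m_{0+}$. So our matrix lies in $U\beta^{-m}K_{0+}^m$. Since $\sigma$ fixes $\beta^{-m}K_{0+}^m$ pointwise modulo $K_{d+}$, the claim follows.

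Let $\tau$ have rank $m\le r$ and depth at most $d$, with Howe function $W'$ of level $d$. Its polynomial has reduction $X^m$, because $d$ has denominator $N>m$. So $\langle\varphi_v,W'\rangle_s\ne0$ by \eqref{eq:phi}, and \eqref{eq:FE} shows that $\pi,\pi'$ satisfy $\CH(d)$.
\end{proof}

\begin{rmk}\label{rmk:small}
Proposition~\ref{prop:twist} also shows that small residue fields behave differently. Let $q=2$.

(1) Take $N=9$ and $\beta^3=\varpi^{-5}\zeta$, where $\zeta$ is a primitive seventh root of unity, so that $d=5/3$. If $h$ is $d$-bounded of degree $m\le4$, then
\[
h(\beta)\in\beta^m(x+c\beta^{-2})U_E^2,
\]
where $x\in1+\Fo\zeta^{-1}$ is a unit of $F(\zeta)$ and $c\in F$ satisfies $c\beta^{-2}\in\Fp_E$. The elements $x^{-1}c\beta^{-2}$ span a subspace of dimension two in the three-dimensional $k$-space $\Fp_E/\Fp_E^2$. So some $\xi$, non-trivial on $U_E^1$, is trivial on $F(\zeta)^\times\beta^\BZ U_E^2$ and on all $h(\beta)$. Thus Theorem~\ref{thm:main} is false for $D=5/3$.

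(2) Take $N=7$ and $\beta^7=\varpi^{-11}$, so that $b=2$ and $d=11/7$ is not exceptional. Let $\Pi=\varpi^{-3}\beta^{-2}$, a uniformizer of $E$. If $h$ is $d$-bounded of degree $m\le3$, then $h(\beta)\in\beta^m(1+\Pi)^\BZ U_E^4$. The element $1+\Pi$ has order $4$ in the group $U_E^1/U_E^4$ of order $8$. So $\CJ(7,d;d)$ is false.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose first that $N=2r+1$. Take $a=N+2$ and $\xi$ as in \eqref{eq:xi}; the choice $a\equiv\pm2\pmod N$ comes from the tame examples of \cite{A23}. Let $h=\sum h_i X^i$ be monic of degree less than $r$. For the non-zero terms, the integers $N\nu(h_i\beta^i)$ are congruent to $-2i$ modulo $N$, with $0\le i<r$. They are distinct, and no two differ by $1$. Hence $h(\beta)\in F^\times\beta^\BZ U_E^2$, and Proposition~\ref{prop:twist} shows that $\pi,\pi_\xi$ are as required.

For $N=2r$ we use the local Langlands correspondence \cite{LRS93,HT01,He00}, together with the following case of \cite[Th\'eor\`eme~4.6]{DH81}. Let $V$ be a representation of the Weil group of a local field, all of whose slopes are at least $\alpha>0$. Let $V'$ be a virtual representation of dimension zero and trivial determinant, all of whose slopes are less than $\alpha/2$. Then $\varepsilon(s,V\otimes V',\psi)=1$.

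Let $L/F$ be unramified of degree $r$. Let $\rho_1$ be an irreducible two-dimensional representation of the Weil group $W_L$ with slope $\frac12$, and $\rho_2$ its twist by the unramified quadratic character. They have the same determinant, and are not isomorphic since their conductor is odd. Choose a character $\chi$ of $L^\times$, trivial on $U_L^3$, whose restriction to $U_L^2$ has $r$ distinct Galois conjugates. Put
\[
\sigma_i=\Ind_{W_L}^{W_F}(\chi\otimes\rho_i).
\]
The upper ramification group $I=W_F^2=W_L^2$ acts on $\chi\otimes\rho_i$ through $\chi$. By Clifford theory, $\sigma_1,\sigma_2$ are irreducible of dimension $N$ and are not isomorphic.

Let $\tau$ be an irreducible representation of $W_F$ of dimension less than $r$. It cannot contain $\chi^{-1}|_I$, since it would then contain all $r$ conjugates. So all slopes of $V=\chi\otimes\tau|_{W_L}$ are at least $2$. The theorem of Deligne and Henniart applies to $V$ and $V'=\rho_1-\rho_2$. The $L$-factors are trivial and $\varepsilon$-factors are inductive in degree zero, so $\gamma(s,\sigma_1\otimes\tau,\psi)=\gamma(s,\sigma_2\otimes\tau,\psi)$.
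\end{proof}

\end{document}
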